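\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{hypo}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\def\e{\varepsilon}
\def\d{\partial}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{On Gevrey ill-posedness of initially elliptic systems:\\ the sharp regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morisse proved that an initially elliptic first-order system with analytic coefficients is not H\"older well-posed in the Gevrey space $G^\sigma$ if $\sigma<1/(m+1)$, where $m$ is a multiplicity. We determine how much spatial regularity of the coefficients is needed for instability. With coefficients in $G^\kappa$, no choice of solutions is H\"older continuous of exponent greater than $1/2$ when $\sigma\le\kappa$. With analytic coefficients, Morisse's conclusion holds for all $\sigma<1$. The condition $\sigma\le\kappa$ is sharp: for any $\sigma>\kappa$ we construct a nowhere hyperbolic linear system on a torus, with coefficients in $G^\kappa$, for which every $G^\sigma$ datum has a unique solution, with Lipschitz dependence. A variant with $C^\infty$ coefficients has this property for all Gevrey spaces at once. Such examples require real characteristics. In their absence, continuous coefficients that are Lipschitz in the unknown already force non-existence for generic Gevrey data.
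\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{Cauchy}
\d_tu=\sum_{j=1}^dA_j(t,x,u)\d_{x_j}u+f(t,x,u),\qquad u(0,x)=h(x),
\end{equation}
for $t\ge0$, $x\in\R^d$ and $u\in\R^N$, when the principal symbol has a non-real eigenvalue at the origin. The data belong to the Gevrey space $G^\sigma$, $0<\sigma<1$, which corresponds to the Fourier decay $e^{-c|\xi|^\sigma}$. Morisse \cite{Mo} proved ill-posedness for analytic coefficients and a restricted range of $\sigma$.

Since unstable modes grow like $e^{t|\xi|}$, one may expect ill-posedness for every $\sigma<1$ and all smooth coefficients. We show that this is true for systems without real characteristics (Theorem \ref{th.ell}), but false in general. If the coefficients are continuous in $t$ and $G^\kappa$ in $x$, then instability is forced for $\sigma\le\kappa$ (Theorem \ref{th.gev}), and is not forced for any $\sigma>\kappa$ (Theorem \ref{th.ex}). The estimate behind Theorem \ref{th.gev} also gives the exact conclusion of \cite{Mo} for all $\sigma<1$ (Theorem \ref{th.an}).

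\subsection{Background: on the necessity of hyperbolicity}

Lax \cite{Lax} and Mizohata \cite{Mi} showed that linear problems which are well-posed in $C^\infty$ are hyperbolic. For linear results in Gevrey classes, with analytic or Gevrey coefficients, see Komatsu \cite{Ko} and Nishitani \cite{Ni}. Wakabayashi \cite{Wa} treated nonlinear problems, with stability also under perturbations of the source.

M\'etivier \cite{Me} proved that an analytic non-hyperbolic system has no H\"older continuous flow from a Sobolev space to $L^2$. For smooth coefficients, Lerner, Nguyen and Texier \cite{LNT} excluded H\"older exponents $\alpha>1/2$, from Sobolev spaces to $W^{1,\infty}$. Non-existence in certain ranges of Sobolev spaces is proved in \cite{Me} and by Ndoumajoud and Texier \cite{NT}.

\subsection{On Morisse's result in Gevrey spaces}

The main theorem of \cite{Mo} assumes that $A_j$ and $f$ are analytic and that $\d_uf(t,x,0)\equiv0$. It excludes every H\"older exponent from $G^\sigma$ to $L^2$ when $\sigma<1/(m+1)$, where $m$ is the algebraic multiplicity of the most unstable eigenvalue. Further spectral hypotheses raise the bound to $1/2$ or $2/3$. These bounds arise because the proof matches upper and lower growth estimates up to a bounded factor. Analyticity is used to construct exact solutions, by M\'etivier's method of majoring series.

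\subsection{On the proofs}

\paragraph{On lower bounds.} We do not construct solutions in Theorem \ref{th.gev}. We test an arbitrary solution against an approximate solution of the adjoint linearized equation. At frequency $k$ the error is $e^{-ak^\kappa}$, which explains the condition $\sigma\le\kappa$.

\paragraph{On rough coefficients.} Theorem \ref{th.ell} follows by counting. In the sense of metric entropy \cite{KT}, an elliptic system has too few solutions to account for all Gevrey data. Entropy was used to prove instability of inverse problems by Mandache \cite{Ma}. Koch, R\"uland and Salo \cite{KRS} treated rough coefficients by iterating a small gain of regularity, and we follow this idea. Our use of thin shells is suggested by dimension bounds for harmonic functions \cite{CM}.

\paragraph{On the well-posed example.} We perturb four Cauchy-Riemann equations in $(t,x)$, using a second space variable $y$. A coefficient $\beta e^{iKy}$ is small in $G^\kappa$ if $\beta$ is somewhat smaller than $e^{-K^\kappa}$. With such coefficients we copy a mode to the frequency $K$ in $y$, amplify the copy there, and subtract it from the original. Roughly, this turns an amplitude $e^{-K^\kappa}$ into $e^{-K^\sigma}$. If $\sigma>\kappa$, a bounded number of repetitions takes the $x$-frequency $\xi$ from amplitude $e^{-|\xi|^\sigma}$ to well below $e^{-|\xi|}$, before the instability has had time to act.

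Transfers between modes on time intervals accumulating at $0$ are classical in examples of non-uniqueness, such as Pli\'s's \cite{Pl}. Amplification by coefficients oscillating in time goes back to \cite{CDS}. We also use the commutator scheme of Ben-Or and Cleve \cite{BC}. The difference here is that one system must control all data, and uniqueness must be preserved.

\section*{Notations}

We write $B_r$ for the closed ball of radius $r$ centered at $0\in\R^d$, and
\[
Q_{T,r}=[0,T]\times B_r,\qquad \Omega_{T,r}=\Big\{t\ge0,\ \ t/T+\sum_j|x_j|/r\le1\Big\}.
\]
We put $D=-i\d$ and $\T=\R/2\pi\Z$. For a polynomial $P$, $[P]$ is the sum of the moduli of its coefficients. The constant $C$ may change from line to line. Auxiliary parameters are local to each section, except that Sections \ref{s.gates} and \ref{s.concl} share theirs.

\section{Main assumptions and results}

\subsection{Definitions: Gevrey norms and stability}

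For functions on a fixed ball $B_{r_0}$, or on a torus, let
\[
\|h\|_{\sigma,c}=\sup_{\beta\in\mathbb N^d}c^{-|\beta|}\,|\beta|!^{-1/\sigma}\,\|\d^\beta h\|_{L^\infty}.
\]
The space $G^\sigma$ consists of the functions for which one of these norms is finite. From $z^l/l!\le e^z$ we get
\begin{equation}\label{exp}
\|e^{ix\cdot\xi}\|_{\sigma,c}\le\exp\big((|\xi|/c)^\sigma/\sigma\big).
\end{equation}

\begin{defi}
Suppose that $f(t,x,0)=0$. Problem \eqref{Cauchy} is $\alpha$-stable in $G^\sigma$ if for every $c>0$ there are $T,r,C>0$ such that every $h$ with $\|h\|_{\sigma,c}$ small enough has at least one solution $u\in C^1(Q_{T,r})$ with $\|u\|_{H^1(Q_{T,r})}\le C\|h\|_{\sigma,c}^\alpha$.
\end{defi}

Uniqueness is not part of this definition.

\subsection{Assumptions}

In Theorems \ref{th.gev}--\ref{th.ell}, the functions $A_j$ and $f$ are real and continuous on $Q_{T_0,r_0}\times\{|u|\le r_0\}$, and uniformly Lipschitz in $u$. Solutions take values in $\{|u|\le r_0\}$.

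\begin{hypo}[Initial ellipticity]\label{h.ell}
For some unit vector $\xi_0$, the matrix $A_0=\sum_j\xi_{0,j}A_j(0,0,0)$ has a non-real eigenvalue.
\end{hypo}

We let $\gamma_0>0$ be the largest imaginary part of an eigenvalue of $A_0$, and put $A=\sum_j\xi_{0,j}A_j$.

\begin{hypo}[Coefficients in $G^\kappa$]\label{h.gev}
We have $f(t,x,0)=0$, and $\d_uf$ is continuous and uniformly Lipschitz in $u$. For some $\kappa\in(0,1)$ and $c_0>0$, the functions $A_j(t,\cdot,0)$ and $\d_uf(t,\cdot,0)$ are bounded in $\|\cdot\|_{\kappa,c_0}$, uniformly in $t$.
\end{hypo}

The condition $f(t,x,0)=0$ only makes $0$ the reference solution.

\subsection{Statement of the results}

\begin{theo}\label{th.gev}
Under Assumptions \ref{h.ell} and \ref{h.gev}, let $0<\sigma\le\kappa$, $\alpha\in(1/2,1]$ and $c>0$. If $\sigma=\kappa$, suppose that $c$ is large enough, depending on $\alpha$ and the system. Then there are data $h_k$ with $\|h_k\|_{\sigma,c}\to0$ and times $T_k\to0$ such that, for every $r\in(0,r_0]$,
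\[
\inf_u\ \|u\|_{H^1(Q_{T_k,r})}\big/\|h_k\|_{\sigma,c}^\alpha\longrightarrow+\infty .
\]
The infimum is over all solutions $u\in C^1(Q_{T_k,r})$ with datum $h_k$, and is $+\infty$ if there is none. If the $A_j$ do not depend on $u$, then $H^1$ can be replaced by $L^2$. If the system is linear, every $\alpha\in(0,1]$ is allowed.
\end{theo}

For analytic coefficients the solutions exist, and all exponents are excluded.

\begin{theo}\label{th.an}
Under Assumption \ref{h.ell}, suppose that $A_j$ and $f$ are continuous in $t$ with values in the holomorphic functions of $(x,u)$ on a fixed neighborhood of $0$. Let $\underline u$ be the Cauchy-Kovalevskaya solution with datum $0$. For all $\sigma\in(0,1)$, $c>0$, $\alpha\in(0,1]$ and all small $r>0$, there are $T_k\to0$ and solutions $u_k\in C^1(\Omega_{T_k,r})$ whose data $h_k$ satisfy
\[
\|h_k\|_{\sigma,c}\to0,\qquad \|u_k-\underline u\|_{L^2(\Omega_{T_k,r})}\big/\|h_k\|_{\sigma,c}^\alpha\to+\infty .
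\]
\end{theo}

Letting $r\to0$ along a diagonal sequence, we obtain the conclusion of the three theorems of \cite{Mo} for all $\sigma<1$, without their conditions on the source and the spectrum. When there are no real characteristics, the standing regularity assumption suffices.

\begin{theo}\label{th.ell}
Suppose that $\sum_j\xi_jA_j(0,0,0)$ has no real eigenvalue for any $\xi\in\R^d\setminus\{0\}$. There is $r_1>0$ with the following property. For all $\sigma\in(0,1)$ and $c>0$, the data $h$ with $|h(0)|<r_1$ for which \eqref{Cauchy} has a Lipschitz solution on some $Q_{T,r}$ form a meagre subset of the Banach space $\{\|h\|_{\sigma,c}<\infty\}$.
\end{theo}

This covers every initially elliptic $2\times2$ system in one space dimension. Our last theorem shows that in general the regularity in Theorem \ref{th.gev} cannot be lowered.

\begin{theo}\label{th.ex}
In each of the two cases below there are $T>0$ and a real $8\times8$ system
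\begin{equation}\label{ex}
\d_tu=A_1(t)\d_xu+A_2(t)\d_yu+B(t,y)u\qquad\text{on }[0,T]\times\T^2,
\end{equation}
such that $\xi A_1(t)+\eta A_2(t)$ has spectrum $\{\pm i\xi\}$ for all $t,\xi,\eta$, and the following holds. Every $h\in G^\sigma(\T^2)$ has a solution $u\in C^1([0,T];C^\infty(\T^2))$, with
\[
\sup_t\|u(t)\|_{C^s}\le C_{s,\sigma,c}\|h\|_{\sigma,c}\qquad\text{for all }s,c .
\]
For every $T'\in(0,T]$, it is the only solution in $C^0([0,T'];L^2(\T^2))$.
\begin{itemize}
\item[\rm(G)] The numbers $0<\kappa<\sigma<1$ are given. The coefficients are smooth for $t>0$, and continuous on $[0,T]$ for the norm $\|\cdot\|_{\kappa,1}$.
\item[\rm(S)] The coefficients belong to $C^\infty([0,T]\times\T^2)$, and one system serves for all $\sigma\in(0,1)$.
\end{itemize}
\end{theo}

Local Gevrey data can be cut off and made periodic. Hence Theorems \ref{th.gev} and \ref{th.ex} give:

\begin{coro}
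Let $\sigma,\kappa\in(0,1)$ and $\alpha\in(1/2,1]$. There exists a system satisfying Assumptions \ref{h.ell} and \ref{h.gev} which is $\alpha$-stable in $G^\sigma$ if and only if $\sigma>\kappa$.
\end{coro}

\begin{remark}
We leave three questions open. For nonlinear systems outside Theorems \ref{th.an} and \ref{th.ell} we do not treat $\alpha\le1/2$, a restriction which also appears in \cite{LNT}. In case (G) we do not obtain smoothness in time at $t=0$. Finally, Theorem \ref{th.ex} gives uniqueness on strips, whereas the definition of well-posedness in \cite{Mo} asks for uniqueness in small cones. We do not know whether this stronger requirement forces hyperbolicity when $\sigma>\kappa$.
\end{remark}

\section{Oscillating test functions and bounds from below}

We work under Assumptions \ref{h.ell} and \ref{h.gev}. Let $\underline A_j$, $\underline A$ and $B$ be the values of $A_j$, $A$ and $\d_uf$ at $u=0$, and let $L=\d_t-\sum_j\underline A_j\d_{x_j}-B$.

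\begin{prop}\label{p.low}
Let $\gamma<\gamma_0$ be close to $\gamma_0$. There are $a,T_1>0$ and $\vec e\in\C^N$ with the following property. Put $g_k=\Re(e^{ikx\cdot\xi_0}\vec e\,)$. For $r\in(0,r_0]$, $k$ large depending on $r$, and $1/k\le T\le T_1$, every $v\in C^1(Q_{T,r})$ with $v(0)=\lambda g_k$ satisfies
\[
|\lambda|\le C_r\,k\big(e^{-\gamma kT}+e^{-ak^\kappa}\big)\|v\|_{L^1(Q_{T,r})}+C_r\|Lv\|_{L^1(Q_{T,r})}.
\]
\end{prop}

\begin{proof}
We may assume that $r$ is small. Dots denote bilinear products. Put $M=-iA_0^{\mathsf T}$ and
\[
\mathcal R\psi=-i(\underline A-A_0)^{\mathsf T}\psi+k^{-1}\Big(\sum_j\d_{x_j}(\underline A_j^{\mathsf T}\psi)-B^{\mathsf T}\psi\Big).
\]
If $\phi=e^{-ikx\cdot\xi_0}\psi$ is supported in $|x|<r$, integration by parts gives
\begin{equation}\label{green}
\Big[\int\phi\cdot v\,dx\Big]_0^{T'}=\int_0^{T'}\!\!\int\Big(\phi\cdot Lv+e^{-ikx\cdot\xi_0}(\d_t-kM-k\mathcal R)\psi\cdot v\Big)dx\,dt .
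\end{equation}

As $A_0$ is real, the smallest real part of an eigenvalue of $M$ is $-\gamma_0$. Let $\Pi$ be the spectral projector for the eigenvalues with this real part. Since $\gamma$ is close to $\gamma_0$, the other eigenvalues have real part greater than $-\gamma$. Therefore
\[
\mathcal Gg(t)=k\int_0^te^{k(t-s)M}\Pi g(s)\,ds-k\int_t^Te^{k(t-s)M}(1-\Pi)g(s)\,ds
\]
is bounded for the norm $|g|_*=\sup_{Q_{T,r}}e^{\gamma kt}|g|$, uniformly in $k,T,r$. It commutes with $\d_x$, and $(\d_t-kM)\mathcal Gg=kg$.

For a small $\e>0$ let $n=\lfloor(\e^2k)^\kappa\rfloor$, $\rho=\e n^{1-1/\kappa}$ and
\[
N_l(\psi)=\sum_{|\beta|\le l}\frac{\rho^{|\beta|}}{\beta!}|\d_x^\beta\psi|_*,\qquad 0\le l\le n .
\]
Then $N_{l-1}(\d_{x_j}\psi)\le(n/\rho)N_l(\psi)\le\e kN_l(\psi)$. For each coefficient $b$ of $L$,
\begin{equation}\label{trunc}
\sum_{1\le|\beta|\le n}\frac{\rho^{|\beta|}}{\beta!}\|\d_x^\beta b\|_{L^\infty}\le C\sum_{l=1}^n(dc_0\rho)^l\,l!^{1/\kappa-1}\le C\sum_{l\ge1}(dc_0\e)^l\le C\e .
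\end{equation}
Leibniz's rule now gives
\[
N_{l-1}(\mathcal R\psi)+N_{l-1}(\mathcal{GR}\psi)\le C\Big(\sup_{Q_{T,r}}|\underline A-A_0|+\e+k^{-1}\Big)N_l(\psi)\le e^{-1}N_l(\psi),
\]
provided that $\e,T_1,r,1/k$ are small. We fix $\e$ and $T_1$, independently of $r$, and put $a=\e^{2\kappa}$.

Choose a cutoff $\zeta\ge0$, $\zeta\ne0$, supported in $|x|<r$ and belonging to $G^{\kappa'}$ for some $\kappa'\in(\kappa,1)$. Choose $w\ne0$ in the range of $\Pi$, and $\vec e$ with $w\cdot\vec e=1$ which annihilates the range of $1-\Pi$. Put
\[
\psi_0=\zeta(x)e^{ktM}w,\qquad\psi_{l+1}=\mathcal{GR}\psi_l,\qquad\psi=\psi_0+\dots+\psi_{n-1}.
\]
The computation \eqref{trunc}, applied to $\zeta$, gives a geometric series whose ratio tends to $0$ as $k\to\infty$. So $N_n(\psi_0)\le C_r$, and $N_{n-l}(\psi_l)\le C_re^{-l}$. It follows that
\[
|\psi|_*\le C_r,\qquad|\nabla_x\psi|_*\le C_r/\rho=o(k),\qquad|(\d_t-kM-k\mathcal R)\psi|_*=k|\mathcal R\psi_{n-1}|_*\le C_rke^{-ak^\kappa}.
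\]
For $l\ge1$ we have $\Pi\psi_l(0)=0$. Hence $\psi(0)\cdot\vec e=\zeta$, and
\[
2\int\phi(0)\cdot g_k\,dx=\int\zeta\,dx+\int e^{-2ikx\cdot\xi_0}\psi(0)\cdot\overline{\vec e}\,dx=\int\zeta\,dx+o(1),
\]
by one integration by parts. We conclude by averaging \eqref{green} over $T'\in[T-1/k,T]$.
\end{proof}

\section{Hadamard instability}

\subsection{Gevrey coefficients: proof of Theorem \ref{th.gev}}

Take $\lambda=e^{-ak^\kappa}$, $h_k=\lambda g_k$ and $T_k=ak^{\kappa-1}/\gamma$. A solution of \eqref{Cauchy} satisfies $|Lu|\le C|u|(|u|+|\nabla_xu|)$. By Proposition \ref{p.low},
\[
\lambda\le Ck\lambda\|u\|_{L^2}+C\|u\|_{L^2}\|u\|_{H^1}.
\]
So $\|u\|_{H^1}\ge\lambda^{1/2}/C$ for large $k$. By \eqref{exp},
\[
\|u\|_{H^1}/\|h_k\|_{\sigma,c}^\alpha\ge C^{-1}\exp\big((\alpha-\tfrac12)ak^\kappa-\alpha(k/c)^\sigma/\sigma\big).
\]
Under the stated conditions on $\sigma$ and $c$, this tends to infinity and $\|h_k\|_{\sigma,c}\to0$. If the $A_j$ do not depend on $u$, then $|Lu|\le C|u|^2$ and only $L^2$ norms occur. If the system is linear, then $Lu=0$ and $\|u\|_{L^2}\ge1/(Ck)$, which suffices for every $\alpha>0$. \qed

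\subsection{Analytic coefficients: proof of Theorem \ref{th.an}}

The Cauchy-Kovalevskaya theorem needs only continuity in time \cite{Na}, and gives a solution $\underline u$ which is $C^1$ in $t$ and holomorphic in $x$. Subtracting it, we may assume that $\underline u=0$ and $f(t,x,0)=0$. Assumption \ref{h.gev} then holds near the origin for every $\kappa<1$. Fix $\sigma<\nu<\kappa<1$ and $0<\e<\alpha\gamma_0/7$, and put $T=k^{\nu-1}$.

As in \cite{Me,Mo}, we seek $u=U(t,x,kx\cdot\xi_0)$, where
\begin{equation}\label{profile}
\d_tU=kA(t,x,U)\d_\theta U+\sum_jA_j(t,x,U)\d_{x_j}U+f(t,x,U),\qquad U(0)=\tfrac\lambda2\big(e^{i\theta}\vec e+e^{-i\theta}\overline{\vec e}\,\big).
\end{equation}
We allow $\lambda\in\C$. Replace the norm of $\C^N$ by $\sup_{s\in\R}e^{-(\gamma_0+\e/2)|s|}|e^{isA_0}v|$, so that $|e^{isA_0}|\le e^{(\gamma_0+\e/2)|s|}$. For $U=\sum U_{\beta,l}x^\beta e^{il\theta}$ consider the algebra norm
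\[
\|U\|_t=\sum_{\beta,l}|U_{\beta,l}|\,(\rho-\Lambda t)^{|\beta|}\exp\big(|l|+|l|(\gamma_0+\e)k(T-t)\big).
\]
We take $\Lambda$ large, then $\rho$ small, then $k$ large. Expanding the coefficients in power series, we get, for $t\le T$ and $\|U\|_t\le\rho$,
\[
\|A(t,x,U)-A_0\|_t\le\e/2,\qquad\|A_j(t,x,U)\|_t\le\Lambda,\qquad\|f(t,x,U)\|_t\le\Lambda\|U\|_t .
\]

Project \eqref{profile} on the modes $|\beta|,|l|\le n$. As long as its norm is at most $\rho$, the solution of the resulting ordinary differential equation satisfies
\[
\frac{d^+}{dt}\|U\|_t\le\Big(\gamma_0+\frac\e2+\frac\e2-(\gamma_0+\e)\Big)k\|\d_\theta U\|_t+(\Lambda-\Lambda)\sum_j\|\d_{x_j}U\|_t+\Lambda\|U\|_t=\Lambda\|U\|_t .
\]
The negative terms come from the derivative of the weight. For $|\lambda|<\lambda_0:=e^{-(\gamma_0+2\e)kT}$, the initial norm is $O(e^{-\e kT})$. So the projected solutions exist on $[0,T]$, with norm at most $\rho$.

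They are bounded holomorphic functions on $\{|x_j|<\rho/2,\ |\Im\theta|<1,\ |\lambda|<\lambda_0\}$. The right-hand side of \eqref{profile} is bounded in the analogous norms with smaller radii. Hence, locally uniformly, their time derivatives are bounded and the projection errors tend to $0$. A subsequence therefore converges to a solution of \eqref{profile}. For $r\le\rho/4$ we obtain uniformly bounded solutions $u_\lambda\in C^1(Q_{T,r})$ with data $\lambda g_k$. They are holomorphic in $\lambda$, real for real $\lambda$, and $u_0=0$.

By Cauchy's inequalities, $u_\lambda=\lambda v+O(|\lambda/\lambda_0|^2)$ for $|\lambda|\le\lambda_0/2$, where $Lv=0$ and $v(0)=g_k$. For any $\e'\in(0,1)$, the cone $\Omega_{T,r}$ contains $Q_{(1-\e')T,\,\e'r/d}$. We apply Proposition \ref{p.low} there, with $(1-\e')\gamma>\gamma_0-\e$. Since $kT=o(k^\kappa)$, we get $\|v\|_{L^2(\Omega_{T,r})}\ge e^{(\gamma_0-\e)kT}$ for large $k$. The choice $\lambda=e^{-(\gamma_0+6\e)kT}$ gives
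\[
\|u_\lambda\|_{L^2(\Omega_{T,r})}\ge e^{-7\e kT}-Ce^{-8\e kT},\qquad\|\lambda g_k\|_{\sigma,c}\le e^{-\gamma_0kT},
\]
where we used \eqref{exp} and $k^\sigma=o(kT)$. As $7\e<\alpha\gamma_0$, the theorem follows. \qed

\section{Entropy of solutions and non-existence}

In this section $L_0=\d_t-\sum_jA_j^0\d_{x_j}$ is an elliptic operator with real constant coefficients, and $\mathbb B_r$ is the ball of radius $r$ centered at $0\in\R^{1+d}$.

\begin{lemma}\label{l.ent}
There is $\delta>0$, depending only on $L_0$, with the following property. Let $r\le1$, and let $\mathcal W$ be a uniformly bounded family of Lipschitz functions on $\mathbb B_r$ whose differences $w$ all satisfy
\begin{equation}\label{ineq}
|L_0w|\le\delta|\nabla w|+C_1|w|\quad\text{a.e.}
\end{equation}
For every $n\ge1$, $\mathcal W$ is the union of at most $\exp(Cn^{d+1})$ sets of diameter at most $C2^{-n}$ in $L^\infty(\mathbb B_{r/2})$. Here $C$ depends only on $L_0,C_1,r$ and the uniform bound.
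\end{lemma}

\begin{proof}
Let $\mathbb B\subset\mathbb B_r$ be a ball with center $z$ and radius $\varrho$. Let $\zeta$ be a standard cutoff in $\mathbb B$, equal to $1$ on the concentric half ball, and let $p=2(d+1)$. The Calder\'on-Zygmund inequality gives
\[
\|\nabla(\zeta w)\|_{L^p}\le C_0\|L_0(\zeta w)\|_{L^p}\le C_0\delta\|\nabla(\zeta w)\|_{L^p}+C\varrho^{-1/2}\sup_{\mathbb B}|w| .
\]
Take $\delta=1/(2C_0)$. By Morrey's inequality, there is a fixed $\e>0$ such that
\begin{equation}\label{osc}
|w(z)-w(z')|\le\tfrac14\sup_{\mathbb B}|w|\qquad\text{if }|z-z'|\le\e\varrho .
\end{equation}

Put $\mathbb B^i=\mathbb B_{r(1-i/(2n))}$. There is a set $Z\subset\mathbb B^{i+1}$ of at most $Cn^d$ points such that every $z\in\mathbb B^{i+1}$ is within $\e\operatorname{dist}(z,\d\mathbb B^i)$ of $Z$. Indeed, the shell where this distance is comparable to $2^{-j}r$ needs $C2^{jd}$ points, and only shells with $2^j\le Cn$ occur.

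Consider a subfamily of diameter at most $M$ in $L^\infty(\mathbb B^i)$. Sorting by the values on $Z$, we split it into $\exp(Cn^d)$ parts of diameter at most $M/4$ in $L^\infty(Z)$. By \eqref{osc}, each part has diameter at most $M/2$ in $L^\infty(\mathbb B^{i+1})$. We do this for $i=0,\dots,n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.ell}]
Choose $r_1$ so that the spectral assumption persists at $(0,0,u)$ for $|u|<r_1$. Let $F_l$ be the set of data having a solution on $Q_{1/l,1/l}$ with Lipschitz constant at most $l$. By Ascoli's theorem and weak convergence of the gradients, $F_l$ is closed. It suffices to show that it has no interior point $h_0$ with $|h_0(0)|<r_1$.

Suppose it has one, and choose a corresponding solution $u_g$ with datum $h_0+g$ for each small $g$. Let $A_j^0=A_j(0,0,h_0(0))$. For $w=u_g-u_{g'}$, omitting the arguments $(t,x)$,
\[
L_0w=\sum_j(A_j(u_g)-A_j^0)\d_{x_j}w+\sum_j(A_j(u_g)-A_j(u_{g'}))\d_{x_j}u_{g'}+f(u_g)-f(u_{g'}).
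\]
So \eqref{ineq} holds in $\mathbb B_r\cap\{t>0\}$, for a fixed small $r$ and all small $g,g'$.

Fix a cube of side $\ell$ inside $B_{r/2}$. Let $\Xi$ be the set of $\xi\in(2\pi/\ell)\Z^d$ with $\xi_1>0$ and $|\xi|\le k$. Its cardinality is comparable to $k^d$. For $\xi\in\Xi$, choose a unit eigenvector $e_\xi$ of $i\sum_j\xi_jA_j^0$ whose eigenvalue $\mu_\xi$ has positive real part. Let $\sigma<\nu<1$ and $m=\lceil k^\nu\rceil$, and consider all
\[
g=\sum_{\xi\in\Xi}c_\xi\Re(e^{ix\cdot\xi}e_\xi),\qquad c_\xi\in4^{-m}\{1,\dots,2^m\}.
\]
By \eqref{exp}, $\|g\|_{\sigma,c}\to0$ uniformly as $k\to\infty$. Define on $\mathbb B_r$
\[
W_g=u_g-u_0\quad(t\ge0),\qquad W_g=\sum_{\xi\in\Xi}c_\xi\Re(e^{\mu_\xi t+ix\cdot\xi}e_\xi)\quad(t\le0).
\]
These functions are Lipschitz, and bounded uniformly in $k$. Since $L_0W_g=0$ for $t<0$, their differences satisfy \eqref{ineq} in all of $\mathbb B_r$.

There are $2^{m\#\Xi}$ of them. The Fourier coefficients of their traces on the cube show that they are at mutual distance at least $4^{-m}/2$ in $L^\infty(\mathbb B_{r/2})$. Lemma \ref{l.ent} with $n=3m$ gives $mk^d\le Cm^{d+1}$. This is false for large $k$.
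\end{proof}

\section{Pulses and gates}\label{s.gates}

We turn to Theorem \ref{th.ex}. The unknown is $U\in\C^4\simeq\R^8$, and the system will be
\begin{equation}\label{sys}
\d_tU=D_xU+\mathcal C(t)U,
\end{equation}
with coefficients independent of $x$. For $\xi\in\Z$, the substitution $U=e^{ix\xi+t\xi}V(t,y)$ gives
\begin{equation}\label{red}
\d_tV=\mathcal C(t)V,
\end{equation}
where $D_x$ is replaced by $\xi$. We want the propagator of \eqref{red} to be smaller than $e^{-t|\xi|}$, up to a Gevrey loss. In this section we build its elementary factors.

\subsection{Definitions}

Let $e_{ab}$ be the matrix units. For $a\ne b$ put $E_{ab}(P)=I+Pe_{ab}$. This operator adds $PV_b$ to $V_a$. A \emph{pulse} is an operator
\[
E_{ab}(zZ),\qquad z\in\C,\quad Z\in\{1,D_x,D_y\}\cup\{e^{iKy}:K\in\Z\}.
\]
Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$. The pulse is the propagator of \eqref{red} over $[t',t'+\Delta]$ for
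\begin{equation}\label{pulse}
\mathcal C(t)=z\Delta^{-1}\varphi\big((t-t')/\Delta\big)Ze_{ab}.
\end{equation}
A \emph{word} is a finite sequence of pulses, written as a product from right to left. Its \emph{partial products} are the propagators at intermediate times: one keeps an initial part of the sequence, and multiplies the last coefficient $z$ by a number in $[0,1]$.

We use the $\ell^1$ norm on $\C^4$ and the weight $\varpi(l)=\exp(\log^2(e+|l|)-1)$. It grows faster than any power, and $\varpi(l+l')\le\varpi(l)\varpi(l')$ by concavity of its logarithm on $\R_+$. For an operator $G=\sum_le^{ily}G_l(\xi,D_y)$, at fixed $\xi$, put
\[
\|G\|_R=\sup_{|\eta|\le R}\sum_l\varpi(l)|G_l(\xi,\eta)| .
\]
The \emph{width} $w(G)$ is the supremum of the $|l|$ which occur. Then
\begin{equation}\label{comp}
\|GG'\|_R\le\|G\|_{R+w(G')}\|G'\|_R .
\end{equation}

Fix $\theta,\vartheta,\e\in(0,1)$. To an integer $p$, large in terms of these numbers, we attach
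\[
n=\lceil p\log^4p\rceil,\qquad\delta=e^{-\log^3p},\qquad
(K,\beta)=\begin{cases}\big(\lceil p^{1/\theta}\rceil,\ e^{-p^\vartheta}\big)&\text{in case (G)},\\[2pt]
\big(\lceil e^{\log^2p}\rceil,\ e^{-\log^5p}\big)&\text{in case (S)}.\end{cases}
\]
In both cases, for large $p'\le p$,
\begin{equation}\label{par}
p^{1/\theta}\le K\le2e^{\log^2p},\qquad\varpi(K)\le\beta^{-1}\le e^{p^\vartheta},\qquad K(p')/K(p)\le2(p'/p)^{1/\theta}.
\end{equation}

\subsection{Small Fourier multipliers}

\begin{lemma}\label{l.mult}
Let $F$ be a polynomial in $(D_x,D_y)$ of degree at most $2p$, with $[F]\le\delta^{4p}$. Then $E_{ab}(F)$ is a word of $O(p^4)$ pulses with $|z|\le\delta$ and $Z\in\{1,D_x,D_y\}$. Its partial products are Fourier multipliers bounded by $\Lambda^{16p}$, where $\Lambda=1+\delta(1+|\xi|+|\eta|)$.
\end{lemma}

\begin{proof}
Choose $2^r\in[2p,4p)$. Then $F$ is a sum of $O(p^2)$ terms $c\,(\delta Z_1)\cdots(\delta Z_{2^r})$, with $Z_i\in\{1,D_x,D_y\}$ and $\sum|c|\le1$. We absorb $c$ in the first factor. For a third index $b'$,
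\[
E_{ab}(PQ)=E_{ab'}(P)E_{b'b}(Q)E_{ab'}(-P)E_{b'b}(-Q).
\]
Splitting each product in halves repeatedly, we obtain a word of $4^r$ pulses for each term.

If $P$ is a product of $l$ factors, the symbol of $E_{ab}(P)$ is bounded by $1+(\Lambda-1)^l\le\Lambda^l$. A partial product of the commutator has at most three complete factors and one incomplete factor. By induction on $r$, the partial products for one term are bounded by $\Lambda^{3\cdot2^r}$. We concatenate these words. The terms already completed contribute at most $1+(\Lambda-1)^{2^r}\le\Lambda^{2^r}$ in total, because $\sum|c|\le1$.
\end{proof}

\subsection{The amplifier}

Let $\mathsf M=E_{34}(D_y/K)E_{43}(D_y/K)$, and write symbols in the variable $s=\eta/K$. Define $H_0=1$, $H_1=s$ and $H_{l+1}=sH_l+H_{l-1}$. The $(3,3)$ entry of $\mathsf M^n$ is $H:=H_{2n}$, and $\Gamma:=H(1)\ge2^n$.

An entry $G$ of a partial product of $\mathsf M^n$ is a polynomial of degree at most $2n$ with nonnegative coefficients. Its value at $1$ is nondecreasing along the word, and $\Gamma$ is the largest entry of $\mathsf M^n$ at $s=1$. Hence
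\begin{equation}\label{amp}
|G(s)|\le(1+|s|)^{2n},\qquad|G(1+s)|\le\Gamma(1+|s|)^{2n}.
\end{equation}

\begin{lemma}\label{l.poly}
Let $Q$ be the polynomial of degree less than $p$ such that $P:=QH/\Gamma=1+O((s-1)^p)$. Then $|Q(1+s)|\le(1+|s|)^{3n}$, $[Q]\le p^p$, and
\[
|P(s)|+|1-P(1+s)|\le e^{-2p}\qquad\text{for }|s|\le p^{-\e}.
\]
\end{lemma}

\begin{proof}
By the recurrence, $H$ is the characteristic polynomial of a real skew-symmetric tridiagonal matrix. Its roots are thus purely imaginary, and $H(1+s)/\Gamma=\prod_{i=1}^{2n}(1+c_is)$ with $|c_i|\le1$. The coefficient of $s^l$ in $Q(1+s)$ is therefore bounded by $\binom{2n+l-1}{l}\le\binom{3n}l$ for $l<p$. This gives the first bound, and
\[
[Q]\le\sum_{l<p}\binom{3n}l2^l\le(6en/p)^p\le p^p .
\]
The coefficients of $P(1+s)$ are bounded by $\binom{5n}l$. For $|s|\le p^{-\e}$ we get
\[
|1-P(1+s)|\le\sum_{l\ge p}(5en|s|/p)^l,\qquad|P(s)|\le p^p(1+|s|)^{2n}2^{-n}.
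\]
Both bounds are smaller than $e^{-3p}$ for large $p$.
\end{proof}

\subsection{Construction of a gate}

\begin{prop}\label{p.gate}
Let $a\in\{1,2,3,4\}$, and let $\chi$ be a polynomial of degree at most $p$ with $[\chi]\le p^p$. There is a word $\mathcal T$, called a gate of order $p$, with the following properties.
\begin{enumerate}
\item It consists of $8n$ pulses with $zZ=\pm D_y/K$, of $O(p^4)$ pulses as in Lemma \ref{l.mult}, and of three pulses with $Z=e^{\pm iKy}$ and $|z|\le\beta$.
\item We have $\mathcal T=\Phi+\mathcal E$, where $\Phi=I-\chi(\xi)e_{aa}$ and
\begin{equation}\label{fine}
\|\mathcal E\|_R\le(1+|\chi(\xi)|)\,e^{-p/2}\qquad\text{for }R\le Kp^{-\e}.
\end{equation}
\item If $\chi(\xi)=0$, then $\mathcal T=E_{ba}(e^{-p}e^{iKy})$ for some $b$.
\item Every partial product $\mathcal T'$ has width at most $K$, and for all $R\ge0$,
\begin{equation}\label{trans}
\|\mathcal T'\|_R\le C\big(1+\beta^{-2}|\chi(\xi)|\big)\Big(1+\frac{|\xi|+R}K\Big)^{Cn},
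\end{equation}
with an absolute constant $C$. In particular
\begin{equation}\label{crude}
\|\mathcal T'\|_R+\|\mathcal E\|_R\le(2+|\xi|+R)^{Cn}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Relabel the components so that $a=1$. Put $F=\beta^{-1}e^p\Gamma^{-1}\chi(D_x)Q(D_y/K)$. Then $[F]\le e^{2p}p^{2p}2^{-n}\le\delta^{4p}$, so Lemma \ref{l.mult} applies. Define
\[
X_\pm=E_{32}(\pm F),\qquad Y_\pm=\mathsf M^{-n}E_{13}(\pm\beta e^{-iKy})\mathsf M^n,\qquad\mathcal T=X_-Y_-X_+Y_+E_{21}(e^{-p}e^{iKy}),
\]
where $\mathsf M^{-n}$ is the word $\mathsf M^n$ run backwards. Property 1 is clear.

The operator $Y_\pm$ adds $\pm\beta e^{-iKy}(\mathsf M^nV)_3$ to $V_1$, and changes nothing else. So
\[
X_-Y_-X_+Y_+=E_{12}\big(-\beta e^{-iKy}H(D_y/K)F\big)=E_{12}\big(-e^p\chi e^{-iKy}P(D_y/K)\big).
\]
Multiplying by the first pulse, we find
\[
\mathcal E=e^{-p}e^{iKy}e_{21}-e^p\chi e^{-iKy}P(D_y/K)e_{12}+\chi\big(1-P(1+D_y/K)\big)e_{11}.
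\]
This gives property 3. Property 2 follows from Lemma \ref{l.poly} and \eqref{par}.

For property 4, let $\omega=(1+(|\xi|+R)/K)^n$, and follow the mode $ve^{i\eta y}$ with $|v|=1$ and $|\eta|\le R$. The first pulse creates a second term $e^{-p}v_1e^{i(\eta+K)y}$ in component $2$. We treat the two terms separately. At the frequencies $\eta$ and $\eta\pm K$, the partial products of $X_\pm$ are bounded by $(1+2\delta K)^{16p}\omega\le2\omega$.

For the first term, components $3$ and $4$ have frequency $\eta$ throughout $Y_\pm$, so the first bound in \eqref{amp} applies. The only other frequency created is $\eta-K$, and it carries a factor $\beta\le1/\varpi(K)$. The contribution to \eqref{trans} is at most $C\omega^C$.

The second term is not affected by $Y_+$, and contributes at most $2\omega e^{-p}\varpi(K)\le2\omega$ during $X_+$. After $X_+$, component $3$ equals
\[
\beta^{-1}\Gamma^{-1}\chi(\xi)\,Q(1+\eta/K)\,v_1e^{i(\eta+K)y}.
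\]
Throughout $Y_-$, components $3$ and $4$ are obtained from it by a partial product of $\mathsf M^n$. By \eqref{amp} and Lemma \ref{l.poly}, they are bounded by $\beta^{-1}|\chi|\omega^5$. Component $1$ receives at most $|\chi|\omega^5$, at frequency $\eta$. The weight costs at most $\beta^{-1}$, and $X_-$ costs at most $2\omega$.

This proves \eqref{trans} and the bound on the width. Finally, \eqref{crude} follows from $\beta^{-2}|\chi(\xi)|\le e^{2p}p^p(1+|\xi|)^p$.
\end{proof}

\section{Conclusion: a well-posed system which is nowhere hyperbolic}\label{s.concl}

\subsection{Choice of the parameters}

In case (G), choose $\theta,\vartheta,\mu$ with $\kappa<\vartheta\theta<\theta<\mu<\sigma$. In case (S), take $\theta=\vartheta=1/2$ and let $\mu\in(0,1)$ be arbitrary. In that case $\mu$ affects the constants in the estimates, but not the system.

Choose $\theta=\nu_1<\dots<\nu_J=8$ with $\vartheta\nu_{j+1}<\nu_j$. Then choose $\tau\in(0,1/5)$ such that
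\[
\vartheta(\nu_{j+1}+\tau)<\nu_j-5\tau\quad(1\le j<J),\qquad\text{and, in case (G),}\quad\theta+\tau<\mu .
\]
For $1\le a\le4$ pick $\nu_{j,a}\in[\nu_j,\nu_j+\tau]$ so that the $4J$ numbers $\log\nu_{j,a}/\log(1+\tau)$ are distinct modulo $1$. For $m\ge m_0$ put
\[
k_m=\exp\big((1+\tau)^m\big),\qquad q_{m,j}=k_m^{\nu_j-5\tau},\qquad p_{m,j,a}=\lceil k_m^{\nu_{j,a}}\rceil .
\]
The integer $m_0$ is chosen last, and large. There will be one gate $g=(m,j,a)$ of order $p_g=p_{m,j,a}$ for each triple, with parameters $n_g,K_g,\beta_g$. We call $m$ its \emph{level}. By \eqref{par} and the choice of $\tau$,
\begin{equation}\label{pay}
\log\beta_{m,j,a}^{-2}\le q_{m,\max(j-1,1)}\le q_{m,j}.
\end{equation}

The numbers $\log\log p_g$ are uniformly separated. So there is $\e\in(0,1/3)$ such that $p_{g'}<p_g$ implies $p_{g'}\le p_g^{1-3\e}$. In case (G) we also require $(1/\theta-\e)\mu>1$. We use this $\e$ in Section \ref{s.gates}. There are $O(\log\log p_g)$ gates of order less than $p_g$, so \eqref{par} gives
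\begin{equation}\label{sep}
\sum_{p_{g'}<p_g}n_{g'}\le p_g^{1-2\e},\qquad\sum_{p_{g'}<p_g}K_{g'}\le K_gp_g^{-2\e}.
\end{equation}

\begin{lemma}\label{l.filter}
Let $q=q_{m,j}$. There is a polynomial $\chi=\chi_{m,j}$, admissible in Proposition \ref{p.gate} for the four orders $p_{m,j,a}$, which vanishes at the integers of $[-m,m]$ and satisfies, for real $|\xi|\le2^Jk_{m+1}$,
\begin{gather*}
|\chi|\le2,\qquad|1-\chi|\le1+e^{-q},\\
|\chi|\le e^{-q}\ \text{ if }|\xi|\le2^{j-1}k_m,\qquad|1-\chi|\le e^{-q}\ \text{ if }|\xi|\ge2^jk_m .
\end{gather*}
\end{lemma}

\begin{proof}
Let $L=\lfloor k_m^{\nu_j}/2\rfloor$ and $\zeta=\xi^2/(2^Jk_{m+1})^2$. Let $\zeta_0\ge4^{-J}k_m^{-2\tau}$ be the value of $\zeta$ at $\xi=2^{j-1}k_m$. The polynomial
\[
\chi^0(\xi)=\sum_{i\ge2L\zeta_0}\binom Li\zeta^i(1-\zeta)^{L-i}
\]
takes values in $[0,1]$ on the range considered, and $[\chi^0]\le3^L$. By Hoeffding's inequality \cite{Ho}, each tail at distance $Lb$ from the mean of a binomial variable with $L$ trials has probability at most $e^{-2Lb^2}$. Since $L\zeta_0^2\ge q$, we get $\chi^0\le e^{-2q}$ for $\zeta\le\zeta_0$, and $1-\chi^0\le e^{-2q}$ for $4\zeta_0\le\zeta\le1$.

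Let $\chi^1$ be the Lagrange interpolant of $\chi^0$ at $-m,\dots,m$. It has degree at most $2m$, and $[\chi^1]\le(2m+1)(m+1)^{2m}e^{-2q}$. On the range considered, $|\chi^1|\le\exp(Cm\log k_m-2q)\le e^{-q}/2$. Take $\chi=\chi^0-\chi^1$.
\end{proof}

\subsection{The system and its coefficients}

Let $t_m=k_m^\mu/k_{m+1}$ in case (G) and $t_m=1/k_{m+1}$ in case (S), and put $T=t_{m_0}$. On $[t_{m+1},t_m]$ we perform the $4J$ gates of level $m$, in lexicographic order of $(j,a)$. The gate $(m,j,a)$ uses the component $a$ and the polynomial $\chi_{m,j}$. Thus high levels act first. Each pulse is generated by \eqref{pulse}, and $\mathcal C(0)=0$. It remains to choose the durations.

In case (G), define the size of a pulse as $|z|$ if $Z\in\{1,D_x,D_y\}$, and as $|z|\,\|Z\|_{\kappa,1}$ otherwise. In the second case the size is at most $\beta e^{K^\kappa/\kappa}\le1/K$, because $\kappa<\vartheta\theta$. The total size of a gate is thus at most $Cn/K$. Since $p\ge k_m^\theta$, the total size of level $m$ is at most $k_m^{\theta-1+o(1)}$. We give each pulse a duration proportional to its size. As $t_m-t_{m+1}\ge k_m^{\mu-1-\tau}/2$, the coefficients of $\mathcal C$ at level $m$ have norm $\|\cdot\|_{\kappa,1}$ at most $k_m^{\theta+\tau-\mu+o(1)}$, which tends to $0$.

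In case (S), level $m$ has at most $k_m^C$ pulses, and we give them equal durations. The numbers $1/K$, $\delta$ and $\beta K^s$, for any fixed $s$, decrease faster than any power of $k_m$. So all derivatives of the coefficients of $\mathcal C$ tend to $0$ as $t\to0$.

In both cases \eqref{sys} has the form \eqref{ex} and the stated regularity. At any time $\mathcal C$ has at most one nonzero entry, which is off the diagonal. The complex principal symbol thus has the single eigenvalue $-i\xi$, and its real form has spectrum $\{\pm i\xi\}$.

\subsection{Upper bounds for the propagator}

Fix $\xi\in\Z$, and let $m$ be the least integer $\ge m_0$ with $|\xi|\le2^Jk_{m+1}$. Let $S(t,t')$ be the propagator of \eqref{red}. For $t'>0$ it is a finite product of pulses.

\begin{prop}\label{p.main}
For $M>m$, $t\in[t_M,T]$ and $R\ge0$,
\[
\|S(t,t_M)\|_R\le\exp\big(-t|\xi|+C(1+|\xi|+R)^\mu\big),
\]
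where $C$ is independent of $\xi,M,t,R$.
\end{prop}

\begin{proof}
\emph{Step 1: complete gates.} List the gates of levels $M-1,\dots,m$ in order of time. Let $\mathcal G$ be an initial part of this list, and $S$ its product. For these gates Lemma \ref{l.filter} applies at $\xi$, and $|\xi|\le p_g^C$. In particular $\prod_g\max(1,|\Phi_g|)\le C$.

We replace the factors $\mathcal T_g$ by $\Phi_g$ one at a time, in decreasing order of $p_g$. This gives
\[
S=S_0+\sum_{g\in\mathcal G}S_g .
\]
Here $S_0$ is the product of all the $\Phi$'s. The term $S_g$ is obtained from $S$ by replacing $\mathcal T_g$ by $\mathcal E_g$, and each gate of larger order by its $\Phi$. By \eqref{sep}, $w(S_g)\le2K_g$.

Call a number $q$ \emph{available} if $q=0$, or if $q=q_{m',j}$, where the four gates $(m',j,\cdot)$ belong to $\mathcal G$ and $|\xi|\ge2^jk_{m'}$. We claim that, for available $q$,
\begin{equation}\label{claim}
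\|S_0\|_R\le Ce^{-q},\qquad\|S_g\|_R\le C\exp\big(CR^\mu-q-p_g/6\big).
\end{equation}

We estimate $S_g$ by \eqref{comp}, dropping the index $g$ from its parameters. First consider the factors other than the $\Phi$'s.

If $R\le Kp^{-\e}/2$, the gates of smaller order contribute at most $\exp(Cp^{1-2\e}\log^2p)$, by \eqref{crude} and \eqref{sep}. The factor $\mathcal E_g$ is evaluated at a radius at most $R+Kp^{-2\e}\le Kp^{-\e}$, so it contributes at most $3e^{-p/2}$, by \eqref{fine}.

If $R>Kp^{-\e}/2$, then $K+|\xi|\le R^C$, and $p\le CR^{\mu'}$ for some fixed $\mu'<\mu$. By \eqref{crude} and \eqref{sep}, the contribution is at most $\exp(Cn\log R)\le\exp(CR^\mu-p)$.

In both cases these factors contribute at most $\exp(CR^\mu-p/3)$. This proves the bound on $S_g$ if $p\ge6q$. If $p<6q$, the four gates $(m',j,\cdot)$ have orders larger than $p$. Their $\Phi$'s then occur consecutively in $S_g$, and their product is $(1-\chi_{m',j}(\xi))I$, of norm at most $e^{-q}$. The same product occurs in $S_0$. This proves \eqref{claim}.

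\smallskip
\emph{Step 2: times $t\le t_m$.} Let $*=(m',j,a)$ be the gate in progress at time $t$, and $\mathcal G$ the set of preceding gates. Then $S(t,t_M)=\mathcal T'S$, with $\mathcal T'$ a partial product of $\mathcal T_*$. We apply \eqref{trans} at the radii $R$ and $R+2K_g$. Since $n_*\le CK_*^\mu$,
\[
n_*\log\Big(1+\frac{|\xi|+R+2K_g}{K_*}\Big)\le C(|\xi|+R)^\mu+n_*\log\Big(1+\frac{2K_g}{K_*}\Big).
\]
If $p_g>p_*$, the last term is at most $Cp_g^{1-2\e}\log^2p_g$. If $p_g<p_*$, then by \eqref{par} it is at most
\[
4n_*(p_g/p_*)^{1/\theta}\le8\,p_g\,p_*^{-3\e(1/\theta-1)}\log^4p_* .
\]
For large $m_0$ it is therefore an arbitrarily small fraction of $p_g$. Since $\sum_ge^{-p_g/12}<\infty$, we deduce from \eqref{claim} that, for every available $q$,
\[
\|S(t,t_M)\|_R\le\big(1+\beta_*^{-2}|\chi_{m',j}(\xi)|\big)e^{-q}\,\exp\big(C(1+|\xi|+R)^\mu\big).
\]
The factor in front of the last exponential is controlled as follows.
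\begin{itemize}
\item If $|\xi|\le2^{j-1}k_{m'}$, then $\beta_*^{-2}|\chi_{m',j}(\xi)|\le1$, by Lemma \ref{l.filter} and \eqref{pay}. We take $q=0$.
\item If $|\xi|>2^{j-1}k_{m'}$ and $j\ge2$, then $q=q_{m',j-1}$ is available, and $\beta_*^{-2}e^{-q}\le1$ by \eqref{pay}.
\item If $|\xi|>k_{m'}$ and $j=1$, then $\log\beta_*^{-2}\le Ck_{m'}^\mu\le C|\xi|^\mu$. This follows from \eqref{pay} in case (G), and from the definition of $\beta$ in case (S). We take $q=0$.
\end{itemize}
Finally $t|\xi|\le2^Jk_m^\mu\le C(1+|\xi|)^\mu$. This proves the proposition for $t\le t_m$.

\smallskip
\emph{Step 3: times $t>t_m$.} Now $m>m_0$, so $|\xi|>2^Jk_m$. Take $S=S(t_m,t_M)$. Then $q=q_{m,J}=k_m^{8-5\tau}$ is available. The remaining gates have levels less than $m$, and orders at most $2k_m^{(8+\tau)/(1+\tau)}$. Since $(8+\tau)/(1+\tau)<8-5\tau$, they satisfy $\sum n\le q^{1-\e'}$ for a fixed $\e'>0$, and $\log\sum K\le C\log^2q$. By \eqref{comp}, \eqref{crude} and Young's inequality,
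\[
\log\|S(t,t_m)\|_{R+2K_g}\le Cq^{1-\e'}\big(\log^2q+\log^2p_g+\log(1+R)\big)\le\frac q2+\frac{p_g}{12}+C(1+R)^\mu .
\]
At radius $R$ the same bound holds without the terms in $p_g$. With \eqref{claim}, this gives
\[
\|S(t,t_M)\|_R\le\exp\big(-q/2+C(1+R)^\mu\big).
\]
Since $t\le1$ and $|\xi|\le2^Jk_m^{1+\tau}\le q/2$, the proof is complete.
\end{proof}

\subsection{Existence and uniqueness: end of the proof of Theorem \ref{th.ex}}

Fix $\xi\in\Z$, and let $M_0\ge\max(|\xi|,m_0)$. By Lemma \ref{l.filter} and property 3 of Proposition \ref{p.gate}, every gate of level at least $M_0$ is the multiplication by a matrix $I+e^{-p}e^{iKy}e_{ba}$. We have $\sum_ge^{-p_g}\varpi(K_g)<\infty$. So, as $M\to\infty$, $S(t_{M_0},t_M)$ converges in the Banach algebra of matrix functions with norm $\sum_l\varpi(l)|G_l|$. Its limit $S(t_{M_0},0)$ tends to $I$ as $M_0\to\infty$.

For $t\ge t_{M_0}$ put $S(t,0)=S(t,t_{M_0})S(t_{M_0},0)$. This does not depend on $M_0$, and satisfies the bound of Proposition \ref{p.main} by Fatou's lemma. Hence, for $|v|\le1$, the function $e^{ix\xi+t\xi}S(t,0)(ve^{i\eta y})$ solves \eqref{sys} for $t>0$, and its $C^s(\T^2)$ norm is at most
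\[
C_s\exp\big(C(1+|\xi|+|\eta|)^\mu\big).
\]
The coefficients are bounded in every $C^s(\T^2)$, so this function is Lipschitz in $t$ with values in $C^s$. It tends to $ve^{i(x\xi+y\eta)}$ along the sequence $t_{M_0}$, hence as $t\to0$.

If $\|h\|_{\sigma,c}<\infty$, then $|\hat h(\xi,\eta)|\le C\|h\|_{\sigma,c}\,e^{-c'(|\xi|+|\eta|)^\sigma}$ for some $c'>0$ depending on $\sigma$ and $c$. We have $\mu<\sigma$ in case (G), and we choose such a $\mu$ in case (S). The series
\[
U(t)=\sum_{\xi,\eta}e^{ix\xi+t\xi}\,S(t,0)\big(\hat h(\xi,\eta)e^{i\eta y}\big)
\]
converges in $C^0([0,T];C^s)$ for every $s$, with the stated bound. It solves \eqref{sys} with datum $h$, and is $C^1$ in time by the equation.

Now let $U\in C^0([0,T'];L^2)$ be a solution with datum $0$. Let $V$ be its $\xi$-th Fourier coefficient in $x$, multiplied by $e^{-t\xi}$. During each pulse equation \eqref{red} is triangular, so $V(t)=S(t,t_M)V(t_M)$ for $t_M\le t\le T'$. For fixed large $M_0$, the multiplication operators $S(t_{M_0},t_M)$ are bounded on $L^2$ uniformly in $M$, and $V(t_M)\to0$ in $L^2$. Thus $V(t_{M_0})=0$ for all large $M_0$, and $V=0$. Since $\xi$ is arbitrary, $U=0$. \qed

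\end{document}
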